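\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\EE{\mathcal{E}}
\def\St{\mathfrak{M}}
\def\cc{\mathbb{C}}
\def\tC{\tilde{C}}
\def\pic{\mathrm{Pic}}
\def\Spin{\mathrm{Spin}}
\def\SO{\mathrm{SO}}
\def\SL{\mathrm{SL}}
\def\Nm{\mathrm{Nm}}
\def\DET{\mathrm{DET}}
\def\PF{\mathrm{PF}}
\def\pf{\mathrm{pf}}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}
\def\lra{\longrightarrow}
\def\iso{\stackrel{\sim}{\longrightarrow}}

\title{The duality between Spin Verlinde spaces and Prym theta
functions, without the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Pauly--Ramanan duality between sections of
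the determinant line bundle on the moduli spaces of $\Spin_n$-bundles over
a curve and theta functions of order $n$ on its Prym varieties. We
construct the inverse of the duality map by evaluating sections at
orthogonal sums of $2$-torsion line bundles. The argument is the same for
all $n\geq 3$ and does not use the Verlinde formula.
\end{abstract}

\section{Introduction}

A smooth projective complex curve $C$ carries two kinds of theta functions.
The abelian ones live on the Jacobian $JC$ and on the Prym varieties of the
\'etale double covers of $C$, which are indexed by the nonzero points
$\eta\in JC[2]$. The non-abelian ones are sections of determinant line
bundles on moduli spaces of principal bundles, and they form the Verlinde
spaces. The first dualities between the two kinds were found for the groups
$\SL_2$ and $\SL_n$ \cite{B1}, \cite{B2}, \cite{BNR}, \cite{vGP},
\cite{OP}.

For the spin groups, Oxbury \cite{O1}, \cite{O2} defined linear maps
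$s^\pm_\eta$ by means of Pfaffian divisors, and Pauly and Ramanan
\cite{PR} proved the following theorem. The notation is explained in
sections 2 and 3.

\begin{thm}\label{duality}
For every curve $C$ and every $m\geq 1$, Oxbury's maps give isomorphisms
\begin{align*}
(1)\quad & \sum_{\eta\in JC[2]} H^0(P^{ev}_\eta,(2m+1)\Xi_\eta)^\vee_\pm
\iso H^0(\MM^\pm(\Spin_{2m+1}),\Theta(\cc^{2m+1})),\\
(2)\quad & \sum_{\eta\in JC[2]}
\left[H^0(P^{ev}_\eta,2m\Xi_\eta)^\vee_\pm\oplus
H^0(P^{odd}_\eta,2m\Xi_\eta)^\vee_\pm\right]\\
&\hspace{6cm}\iso H^0(\MM^\pm(\Spin_{2m}),\Theta(\cc^{2m})).
\end{align*}
\end{thm}

In \cite{PR} injectivity is obtained by restriction to products of Prym
varieties. The groups $\Spin_n$ with $n\leq 6$ are treated one at a time,
and an induction passes from $n$ to $n+4$. Surjectivity comes from
comparing dimensions with the Verlinde formula; for $\MM^-$ this requires a
twisted formula, for which see \cite{MW}. Beauville \cite{B3} later treated
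the summand $\eta=0$ more directly. He proved injectivity using sums of
$2$-torsion line bundles, and again concluded by a Verlinde formula.
Mukhopadhyay and Zelaci \cite{MZ} gave another proof of the theorem, by way
of the conformal embedding $\mathfrak{so}_n\subset\mathfrak{sl}_n$ and
twisted $\SL_n$-theta functions. As far as we know, every earlier proof
depends on the theory of conformal blocks.

The proof given here goes as follows. Call an orthogonal bundle
\emph{diagonal} if it is an orthogonal sum of $2$-torsion line bundles. The
transpose $\psi$ of Oxbury's map sends evaluation at a diagonal bundle to a
monomial in the classical theta functions with characteristics. These
monomials span the theta functions of order $n$, so $\psi$ is surjective.
This much is Beauville's idea, carried over to Prym varieties. To invert
$\psi$ we send each monomial back to the corresponding evaluation. This is
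well defined because the relations among the monomials are generated by
quadratic ones, and these can be checked on bundles of rank $2$ (section
5). It remains to see that a section which vanishes at all diagonal bundles
is zero. This is the main new point (section 6). We prove it by imitating
Jacobi's diagonalization of a quadratic form by plane rotations. The
rotations are parametrized by the Jacobian of a double cover of $C$, in the
spirit of \cite{BNR}.

The argument treats all $n\geq3$ and both signs at once. It uses no
exceptional isomorphism, no induction on $n$ and no result of \cite{PR}.
Besides the basic properties of Prym varieties and Pfaffian line bundles,
it needs one textbook theorem, on the equations of an abelian variety
(theorem \ref{kempf}). The dimensions of the Verlinde spaces come out as a
corollary.

\section{Notation and preliminaries}

Let $g$ be the genus of $C$ and $\omega$ its canonical bundle. If $g=0$,
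then $\MM^+(\Spin_n)$ and $P_0^{ev}$ are points, $\MM^-(\Spin_n)$ is empty,
and the theorem is trivial. We assume $g\geq1$. We write the group $JC[2]$
additively, and denote by $\eta^\perp$ the orthogonal of $\eta$ for the
Weil pairing $\langle\ ,\ \rangle$.

\subsection{Prym varieties}\label{prym}

The following facts are in \cite{M1}, \cite{M2}. Let $\eta\neq0$ and let
$\pi_\eta:\tC_\eta\to C$ be the associated \'etale double cover. The group
$\Nm^{-1}(\cO)\subset\pic(\tC_\eta)$ has two components, of dimension
$g-1$. On the neutral one, $P^0_\eta$, the polarization of $J\tC_\eta$
induces twice a principal polarization. For $\alpha\in JC[2]$ we have
$\pi_\eta^*\alpha\in P^0_\eta$ if and only if $\alpha\in\eta^\perp$, and
$\pi_\eta^*$ identifies $\eta^\perp/\langle\eta\rangle$ with $P^0_\eta[2]$,
preserving the Weil pairings.

The components $P^{ev}_\eta$ and $P^{odd}_\eta$ of $\Nm^{-1}(\omega)$ are
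distinguished by the parity of $h^0$. The theta divisor of $\tC_\eta$ cuts
out $2\Xi_\eta$ on $P^{ev}_\eta$, where $\Xi_\eta$ represents the principal
polarization. For $\xi\in\Nm^{-1}(\omega)$, the norm is a non-degenerate
$\omega$-valued quadratic form on $W_\xi=\pi_{\eta*}\xi$. This also works
in families: since $\pic^0$ is divisible, the Poincar\'e bundle on a fibre
of $\Nm$ can be normalized so that its norm comes from $C$.

For $\eta=0$ we put $P^{ev}_0=\pic^{g-1}(C)$ and $P^{odd}_0=\emptyset$. We
let $\Xi_0$ be the Riemann theta divisor, and
$W_\xi=\xi\oplus\omega\xi^{-1}$ with its hyperbolic form.

Now fix $n\geq2$ and $\eta\in JC[2]$, and put
$$P=P^{ev}_\eta\quad (n \text{ odd}),\qquad
P=P^{ev}_\eta\cup P^{odd}_\eta\quad (n \text{ even}).$$
Let $Q$ be a component of $P$. Take $\gamma=0$ if $Q=P^{ev}_\eta$, and
choose $\gamma\in JC[2]\setminus\eta^\perp$ if $Q=P^{odd}_\eta$. In both
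cases $n\gamma=0$. Let $\Xi\subset Q$ be the translate of $\Xi_\eta$ by
$\pi_\eta^*\gamma$. We choose as origin of $Q$ a point $\pi_\eta^*\kappa$,
with $\kappa$ a theta-characteristic; here $\pi_0^*$ means the identity.
Then $(Q,\Xi)$ is a principally polarized abelian variety and $\Xi$ is
symmetric. The spaces $H^0(Q,n\Xi_\eta)_\pm$ of the theorem are the spaces
of even and odd rational functions with poles bounded by $n\Xi$. We put
$$I_Q=\gamma+\eta^\perp,\qquad
\bar\alpha=\pi_\eta^*(\alpha+\gamma)\in Q[2]\quad\text{for }\alpha\in I_Q.$$
The map $\alpha\mapsto\bar\alpha$ is onto $Q[2]$, with fibres
$\{\alpha,\alpha+\eta\}$. For $\xi\in Q$ and $\alpha\in JC[2]$,
\begin{equation}\label{parity}
h^0(W_\xi\otimes\alpha)\text{ is even}\iff\alpha\in I_Q .
\end{equation}
If $\alpha\in I_Q$, the determinant divisor of the family
$(W_\xi\otimes\alpha)_{\xi\in Q}$ is $2T^*_{\bar\alpha}\Xi$.

\subsection{Pfaffian line bundles}\label{pfaff}

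Let $\EE$ be a family of bundles on $C$ with a non-degenerate
$\omega$-valued quadratic form. The line bundle
$\DET(\EE)=\det R\Gamma(\EE)^{-1}$ and its canonical section have
functorial square roots $\PF(\EE)$ and $\pf$ \cite[section 7]{LS}. Locally
on the base, $R\Gamma(\EE)$ is represented by a skew-symmetric map
$K\to K^\vee$; then $\PF(\EE)=\det K^\vee$, and $\pf$ is the Pfaffian of
this map. In particular the fibre of $\PF(\EE)$ at a point $t$ is
$\det H^0(\EE_t)^\vee$. The Pfaffian line bundle is multiplicative in
orthogonal sums, and for a hyperbolic family
$\mathcal U\oplus(\omega\otimes\mathcal U^\vee)$ it is $\DET(\mathcal U)$.

\section{The moduli of $\Spin_n$-bundles and the duality map}

Until section \ref{ntwo} we assume $n\geq3$. The varieties
$\MM^+(\Spin_n)$ and $\MM^-(\Spin_n)$ parametrize semistable bundles under
the special Clifford group with spinor norm $\cO$ and $\cO(p)$
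respectively, for a fixed $p\in C$. The line bundle $\Theta(\cc^n)$ is the
determinant bundle of the orthogonal representation.

Let $\St=\St^+\sqcup\St^-$ be the smooth stack of all $\SO_n$-bundles $E$
on $C$. Its two components are distinguished by the class $w_2(E)$. Put
$\Theta=\DET(\kappa\otimes E)$. The isomorphism classes of liftings of $E$
to a Clifford bundle with the prescribed norm form an \'etale Galois cover
$\widetilde\St^\pm\to\St^\pm$ with group $JC[2]$. Let $\lambda(\eta)$ be
the $2$-torsion line bundle on $\St$ attached to the character
$\langle\eta,\cdot\rangle$, and put
$\Theta_\eta=\Theta\otimes\lambda(\eta)$.

\begin{lem}\label{decomp}
$H^0(\MM^\pm(\Spin_n),\Theta(\cc^n))=
\bigoplus_{\eta\in JC[2]}H^0(\St^\pm,\Theta_\eta)$.
\end{lem}

\begin{proof}
The right side is the decomposition of $H^0(\widetilde\St^\pm,\Theta)$
under $JC[2]$. The left side is the space of sections over the dense open
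semistable part of $\widetilde\St^\pm$, of which $\MM^\pm(\Spin_n)$ is the
good quotient. So we must check that these sections extend.

An unstable Harder--Narasimhan stratum has codimension
$\deg U+(g-1)\,\mathrm{rk}\,U\geq g$, where $U$ is the part of positive
slope of the adjoint bundle \cite[section 10]{AB}. This settles $g\geq2$.
If $g=1$, a semistable $E$ is an iterated extension of line bundles of
degree $0$. Hence the determinant sections of the families $\xi\otimes E$,
for $\xi\in JC$, have no common zero on the projective variety
$\MM^\pm(\Spin_n)$, and every section of $\Theta(\cc^n)$ is integral over
the ring they generate. They are regular on the normal stack
$\widetilde\St^\pm$, so every section is.
\end{proof}

We keep $\eta$ fixed and write
$$H^\pm=H^0(\St^\pm,\Theta_\eta),\qquad H=H^+\oplus H^-.$$
Consider the line bundle $\PF(W_\xi\otimes E)$ on $Q\times\St$. The square
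of its restriction to $Q\times\{E\}$ depends only on the rank and
determinant of $E$. So this restriction is locally constant in $E$; it is
$\cO(n\Xi)$ \cite[section 6]{O2}. At the origin of $Q$ we have
$W_\xi=\kappa\oplus(\kappa\otimes\eta)$, and \cite[proposition 5.2]{BLS}
states that
$$\PF(\kappa\otimes\eta\otimes E)\cong
\PF(\kappa\otimes E)\otimes\lambda(\eta)\quad\text{on }\St .$$
By the seesaw principle,
$\PF(W_\xi\otimes E)\cong\cO(n\Xi)\boxtimes\Theta_\eta$. The section $\pf$
is therefore a linear map
\begin{equation}\label{psi}
\psi:\ H^\vee\lra H^0(P,n\Xi)=\bigoplus_Q H^0(Q,n\Xi).
\end{equation}
Oxbury's maps $s^\pm_\eta$ are defined by the pull-back of the same
Pfaffian to $P\times\MM^\pm(\Spin_n)$, so they are the transposes of the
restrictions of $\psi$ to $(H^\pm)^\vee$. By lemma \ref{decomp}, it is
enough to prove that \emph{$\psi$ maps $(H^\pm)^\vee$ isomorphically onto
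$H^0(P,n\Xi)_\pm$.}

\section{Theta functions on abelian varieties}

For a line bundle $\LL$ on an abelian variety $A$, let $K(\LL)$ be the
group of points $x$ with $T_x^*\LL\cong\LL$.

\begin{lem}\label{coset}
Suppose that $A[2]\subset K(\LL)$. Then a section of $\LL$ which vanishes
on a coset of $K(\LL)$ is zero.
\end{lem}

\begin{proof}
We may assume $H^0(\LL)\neq0$. Then $\LL$ and its sections come from an
ample line bundle on $A/K(\LL)^0$ \cite[section 3.3]{BL}. Since $A[2]$ maps
onto the $2$-torsion of this quotient, we may assume that $\LL$ is ample.
The hypothesis says that $\LL$ is a square, so $\LL$ has no base points.
The sections vanishing on the coset thus form a proper subspace of
$H^0(\LL)$. This subspace is stable under the theta group, which acts
irreducibly \cite[section 1]{M3}. Hence it is zero.
\end{proof}

The next theorem is due to Mumford, Koizumi and Kempf; see \cite{K} or
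\cite[theorems 7.3.1 and 7.4.1]{BL}.

\begin{thm}\label{kempf}
If $\LL$ is the fourth power of an ample line bundle on $A$, then the ring
$\bigoplus_{k\geq0}H^0(A,\LL^k)$ is generated in degree $1$, and its ideal
of relations is generated in degree $2$.
\end{thm}

Let $\Xi$ be a symmetric divisor defining a principal polarization on $A$.
We apply the theorem to $\LL=[2]^*\cO(\Xi)\cong\cO(4\Xi)$. The group $A[2]$
acts on the ring. For $k\geq1$, the eigenspace $R_{k,b}\subset H^0(\LL^k)$
of the character $\langle b,\cdot\rangle$ is the pull-back of
$H^0(A,(k-1)\Xi+T_b^*\Xi)$, and has dimension $k^{\dim A}$. We identify
$H^0(A,n\Xi)$ with $R_{n,0}$, and choose a generator $\theta_a$ of each
$R_{1,a}$. These generators are the theta functions with half-integer
characteristics. Taking eigenspaces in theorem \ref{kempf} gives:

\begin{itemize}
\item[(T1)] The monomials $\theta_{a_1}\cdots\theta_{a_k}$ with
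$\sum a_i=b$ span $R_{k,b}$.
\item[(T2)] The linear relations among the monomials in $R_{n,0}$ are
spanned by relations of the form
$$\sum_{a\in A[2]}c_a\,\theta_a\theta_{a+b}\,
\theta_{a_3}\cdots\theta_{a_n}=0,\qquad b=a_3+\dots+a_n .$$
\end{itemize}
Each function $\theta_a/\theta_0$ is even or odd, and its sign
$\epsilon(a)$ satisfies the classical identity
$\epsilon(a+b)=\epsilon(a)\epsilon(b)\langle a,b\rangle$
\cite[section 2]{M3}. Therefore:
\begin{itemize}
\item[(T3)] A monomial $\theta_{a_1}\cdots\theta_{a_n}\in H^0(A,n\Xi)$ has
parity $\prod_{i<j}\langle a_i,a_j\rangle$.
\end{itemize}

\section{Diagonal bundles}

Let $\alpha_1,\dots,\alpha_n\in JC[2]$ have sum zero. The orthogonal sum
$E=\alpha_1\oplus\dots\oplus\alpha_n$ has an isometry of determinant $-1$.
So it defines a point of $\St$ which depends neither on the orientation nor
on the order of the summands. Evaluation at this \emph{diagonal} bundle is
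a linear form $\ev(\alpha_1,\dots,\alpha_n)\in H^\vee$, defined up to a
nonzero scalar. Its image under $\psi$ is the restriction of $\pf$ to
$P\times\{E\}$.

\begin{lem}\label{values}
\begin{enumerate}
\item If the $\alpha_i$ do not all lie in one coset of $\eta^\perp$, then
$\ev(\alpha_1,\dots,\alpha_n)=0$.
\item Otherwise they all lie in $I_Q$ for a unique component $Q$ of $P$,
and $\psi(\ev(\alpha_1,\dots,\alpha_n))$ is a nonzero multiple of
$\theta_{\bar\alpha_1}\cdots\theta_{\bar\alpha_n}\in H^0(Q,n\Xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Suppose that $\alpha_1$ and $\alpha_2$ lie in different cosets. The
fibre of $\Theta_\eta$ at $E$ is $\det H^0(W_\xi\otimes E)^\vee$, for any
fixed $\xi\in P$. By \eqref{parity}, the automorphism $(-1,-1,1,\dots,1)$
of $E$ acts on it by $-1$. So every section vanishes at $E$.

2. If $n$ is odd, the common coset is $\eta^\perp$ because
$\sum\alpha_i=0$. This gives the first assertion. On $Q\times\{E\}$ the
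divisor of $\pf$ is half the determinant divisor, namely
$\sum T^*_{\bar\alpha_i}\Xi$. On the other component of $P$, if there is
one, $\pf$ vanishes by \eqref{parity}.
\end{proof}

By (T1), this already shows that $\psi$ is surjective. The next lemma takes
the place of the Prym--Wirtinger duality of \cite{PR}.

\begin{lem}\label{ranktwo}
Fix a component $Q$ of $P$ and $\alpha_3,\dots,\alpha_n\in I_Q$, with sum
$\beta$. Then $\psi$ is injective on the subspace $U\subset H^\vee$ spanned
by the forms $\ev(\alpha,\alpha+\beta,\alpha_3,\dots,\alpha_n)$,
$\alpha\in I_Q$.
\end{lem}

\begin{proof}
Note that $\beta\in\eta^\perp$, and put $b=\pi_\eta^*\beta$. By lemma
\ref{values} and (T1), the space
$\psi(U)=R_{2,b}\cdot\theta_{\bar\alpha_3}\cdots\theta_{\bar\alpha_n}$ has
dimension $2^{\dim Q}$. So we must show that $\dim U\leq2^{\dim Q}$.

If $\beta\neq0$, let $X=\Nm^{-1}(\cO)\subset\pic(\tC_\beta)$ and
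$F_N=\pi_{\beta*}N$ for $N\in X$. If $\beta=0$, let $X=JC$ and
$F_N=N\oplus N^{-1}$. The orthogonal bundles
$F_N\oplus\alpha_3\oplus\dots\oplus\alpha_n$ define a morphism $X\to\St$.
At the point $x_\alpha=\pi_\beta^*\alpha$, for $\alpha\in JC[2]$, the
bundle $F_N$ is the orthogonal sum of $\alpha$ and $\alpha+\beta$. On each
component of $X$ the pull-back of $\Theta$, hence that of $\Theta_\eta$,
represents twice the principal polarization. So $Y=H^0(X,\Theta_\eta)$ has
dimension $2^g$. The forms spanning $U$ factor through the restriction map
$H\to Y$, as evaluations at the points $x_\alpha$ with $\alpha\in I_Q$.

If $\eta=0$, this gives $\dim U\leq2^g$, as required. If $\eta=\beta\neq0$,
these points lie on a single component of $X$, so $\dim U\leq2^{g-1}$.

In the remaining case we can choose
$\zeta\in\beta^\perp\setminus\eta^\perp$. Let $Y'$ (resp.\ $Y''$) be the
subspace of $Y$ of sections vanishing at all $x_\alpha$ with
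$\alpha\notin I_Q$ (resp.\ $\alpha\in I_Q$). Lemma \ref{coset}, applied to
each component of $X$, gives $Y'\cap Y''=0$. Translation by $x_\zeta$
preserves each component and its line bundle, and it exchanges $Y'$ and
$Y''$. Hence $\dim Y'\leq2^{g-1}$. By lemma \ref{values}.1, the image of
$H$ lies in $Y'$. So $\dim U\leq2^{g-1}$.
\end{proof}

\section{Reduction to diagonal bundles}

\begin{prop}\label{reduction}
A section $s\in H$ which vanishes at every diagonal bundle is zero.
Equivalently, the forms $\ev(\alpha_1,\dots,\alpha_n)$ span $H^\vee$.
\end{prop}

We shall measure how far a bundle is from being diagonal, and then decrease
this measure while keeping $s$ nonzero.

\subsection{Frames}

Let $E$ be an $\SO_n$-bundle and $F\subset E$ a subsheaf on which the form
is generically non-degenerate. Its \emph{discriminant} $D(F)$ is the
divisor of the determinant of $F\to F^\vee$. It is additive in orthogonal
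sums, and has two further properties.
\begin{itemize}
\item[(a)] $F$ is a subbundle at every point where $D(F)$ has multiplicity
at most $1$. Indeed, saturating $F$ lowers the multiplicity by twice the
colength.
\item[(b)] If $F$ is a subbundle, then $D(F)=D(F^\perp)$. Indeed,
$F^\vee/F\cong E/(F\oplus F^\perp)$, which is symmetric in $F$ and
$F^\perp$.
\end{itemize}

A \emph{frame} of $E$ consists of pairwise orthogonal, non-isotropic line
subbundles $L_1,\dots,L_n$ such that the divisors $D_i=D(L_i)$ are reduced
and each point of $C$ lies on none or on exactly two of them. Points of the
second kind are the \emph{nodes} of the frame. If there are no nodes, then
$E=\bigoplus L_i$ is diagonal.

\begin{lem}\label{frames}
Every $\SO_n$-bundle has a frame.
\end{lem}

\begin{proof}
Suppose we have pairwise orthogonal $L_1,\dots,L_j$, with $0\leq j\leq n-1$,
such that $D=D_1+\dots+D_j$ is reduced. By (a) and (b), their orthogonal
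$G$ has discriminant $D$. If $j=n-1$, then $L_n=G$ completes a frame.

Otherwise $G$ has rank at least $2$. The form has corank at most $1$ on
each fibre of $G$, so it is nonzero there. Take a general section of a
globally generated twist of $G$. It vanishes nowhere and is non-isotropic
at the points of $D$. Over $C\setminus D$ the nonzero isotropic vectors
form a smooth hypersurface in the total space, and the section is
transverse to it by generic smoothness. So the section spans a line
subbundle $L_{j+1}\subset G$ with $D+D_{j+1}$ reduced.
\end{proof}

\subsection{Plane rotations}

\begin{lem}\label{rotation}
Let $s\in H$ with $s(E)\neq0$, and let $F\subset E$ be a subbundle of rank
$2$ with reduced discriminant. Then there is an $\SO_n$-bundle $E'$ with
$s(E')\neq0$ which contains $F^\perp$ isometrically as a subbundle, and in
which the orthogonal of $F^\perp$ is an orthogonal direct sum of two line
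bundles.
\end{lem}

\begin{proof}
\'Etale locally the form on $F$ is $x^2-zy^2$, where $z$ is an equation of
$D(F)$. This is the norm form of $\cO[\sqrt z]$. Globally, the even
Clifford algebra of $F$ is $f_*\cO_S$ for a smooth double cover $f:S\to C$
branched along $D(F)$, and $F=f_*N$ with its norm form, where $N$ is a line
bundle with $\Nm\,N=\cO$. Let $\sigma$ be the involution of $S$, and let
$A$ be the neutral component of $\pic(S)$.

We first check that $N\in A$. This is clear if $S$ is connected. If it is
not, then $F=N_1\oplus N_1^{-1}$ is a hyperbolic direct summand of $E$. The
automorphism $(t,t^{-1},\id)$ of $E$, for $t\in\cc^*$, acts on the fibre of
$\Theta_\eta$ by $t^{-2\deg N_1}$. Since $s(E)\neq0$, we get $\deg N_1=0$.

Next we construct a family of bundles over $A$. Let a local unit $u$ of
$f_*\cO_S$ act by $u/\sigma u$ on $F$ and trivially on $F^\perp$. This is
an isometry of determinant $1$. Locally $F^\vee=z^{-1/2}F$, and
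$u/\sigma u-1$ is divisible by $\sqrt z$, so it maps $F^\vee$ into $F$. As
$$F\oplus F^\perp\subset E\subset F^\vee\oplus(F^\perp)^\vee,$$
the action preserves $E$ and is trivial on $E/F$. A line bundle $M\in A$ is
a torsor on $C$ under the units of $f_*\cO_S$. Twisting $E$ by it gives an
$\SO_n$-bundle $E_M$ with an exact sequence
\begin{equation}\label{twist}
0\lra F_M\lra E_M\lra E/F\lra0,\qquad
F_M=f_*(N\otimes M\otimes\sigma^*M^{-1}),
\end{equation}
and the orthogonal of $F_M$ in $E_M$ is $F^\perp$. The same construction
with a normalized Poincar\'e bundle gives a morphism $A\to\St$ sending $0$
to $E$.

Let $\LL$ be the pull-back of $\Theta_\eta$ to $A$. Write $A$ additively
and put $\delta=1-\sigma^*$, so that $F_M=f_*(N+\delta M)$. The quotient in
\eqref{twist} is constant and $\lambda(\eta)$ is torsion. So $\LL$ is
algebraically equivalent to the determinant bundle of the family
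$N+\delta M$ on $S$, that is, to the pull-back by $\delta$ of the principal
polarization of $A$. Since $\delta$ is self-adjoint and $\delta^2=2\delta$,
we obtain
$$K(\LL)=\ker(2\delta)\supset A[2].$$
The points $M$ with $\delta(N+2M)=0$ form a coset of $K(\LL)$, because $N$
is divisible by $2$ in $A$. By lemma \ref{coset}, one of them satisfies
$s(E_M)\neq0$. Put $E'=E_M$.

For this $M$ we have $\delta(N+\delta M)=\delta(N+2M)=0$. So the line
bundle $N+\delta M$ is $\sigma$-invariant, and $\sigma$ lifts to an
involution of it. The induced involution $\tau$ of $F_M$ splits $F_M$ into
two eigenbundles. On a general fibre $\tau$ exchanges the two isotropic
lines. The eigenspaces there are spanned by $v+\tau v$ and $v-\tau v$, with
$v$ isotropic, so they are orthogonal lines.
\end{proof}

\begin{proof}[Proof of proposition \ref{reduction}]
Let $s\neq0$. Since $\St$ is reduced, there are bundles $E$ with
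$s(E)\neq0$. Among these bundles and their frames (lemma \ref{frames}),
choose $E$ and $L_1,\dots,L_n$ with the fewest nodes. Suppose that there is
a node, say on $D_1\cap D_2$.

Let $F$ be the saturation of $L_1\oplus L_2$. At a point of $D_1\cap D_2$
the form on $L_3\oplus\dots\oplus L_n$ is non-degenerate, so by (b) this
point is not on $D(F)$. Elsewhere $D(F)=D_1+D_2$ by (a). Thus $D(F)$ is the
reduced divisor of the points which lie on exactly one of $D_1$, $D_2$.

Lemma \ref{rotation} gives a bundle $E'$ with $s(E')\neq0$ and line
subbundles $L_1',L_2'$, orthogonal to each other and to $F^\perp$. By (b),
$D(L'_1)+D(L'_2)=D(F)$. Hence $L'_1,L'_2,L_3,\dots,L_n$ is a frame of $E'$,
and its nodes are the old ones with $D_1\cap D_2$ removed. This contradicts
minimality. So there is no node, and $E$ is diagonal.
\end{proof}

\section{Proof of theorem 1.1}

\subsection{$n\geq3$}

We construct the inverse of the map \eqref{psi}. Let $Q$ be a component of
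$P$, and let $\alpha_1,\dots,\alpha_n\in I_Q$ have sum zero. By lemma
\ref{values}.2 there is a unique multiple $e(\alpha_1,\dots,\alpha_n)$ of
$\ev(\alpha_1,\dots,\alpha_n)$ such that
$$\psi(e(\alpha_1,\dots,\alpha_n))=
\theta_{\bar\alpha_1}\cdots\theta_{\bar\alpha_n}.$$
It is symmetric in the $\alpha_i$. By lemma \ref{ranktwo}, it does not
change if we add $\eta$ to two of them. Now every $n$-tuple in $Q[2]$ with
sum zero lifts to an $n$-tuple in $I_Q$ with sum zero, and two lifts differ
by adding $\eta$ to an even number of entries. So we have attached a well
defined vector of $H^\vee$ to each monomial in $H^0(Q,n\Xi)$.

By lemma \ref{ranktwo} again, these vectors satisfy every relation (T2).
Hence they define a linear map $H^0(Q,n\Xi)\to H^\vee$. Summing over $Q$,
we get
$$\rho:\ H^0(P,n\Xi)\lra H^\vee,\qquad\psi\circ\rho=\id .$$
By lemma \ref{values}, the image of $\rho$ contains the evaluations at all
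diagonal bundles. So $\rho$ is surjective by proposition \ref{reduction},
and $\psi$ is an isomorphism.

It remains to match the signs. By Whitney's formula,
$\alpha_1\oplus\dots\oplus\alpha_n$ lies in $\St^+$ or $\St^-$ according to
the sign
$$\prod_{i<j}\langle\alpha_i,\alpha_j\rangle
=\prod_{i<j}\langle\alpha_i+\gamma,\alpha_j+\gamma\rangle
=\prod_{i<j}\langle\bar\alpha_i,\bar\alpha_j\rangle ,$$
where the first equality uses $\sum\alpha_i=0$. By (T3), this sign is the
parity of the corresponding monomial. Hence $\rho$ maps $H^0(P,n\Xi)_\pm$
into $(H^\pm)^\vee$. Since $\rho$ is bijective, it maps the one onto the
other. \qed

\subsection{$n=2$}\label{ntwo}

The conventions of \cite{PR} are $\MM^-(\Spin_2)=\emptyset$ and
$\MM^+(\Spin_2)=JC$, where $N\in JC$ has orthogonal bundle
$N^2\oplus N^{-2}$. In section 3 we replace $\St$ by $JC$, with the family
$E=M\oplus M^{-1}$, and the Galois cover by the duplication map of $JC$.
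Then $\Theta$ is twice the principal polarization, and $\lambda(\eta)$ is
the point $\eta$ of $\pic^0(JC)=JC$. Lemma \ref{decomp} is clear. The
formula $\PF(W_\xi\otimes E)\cong\cO(2\Xi)\boxtimes\Theta_\eta$ still
holds, because $\PF(W_\xi\otimes E)=\DET(W_\xi\otimes M)$.

The proof of lemma \ref{values}.2 is unchanged, so $\psi$ is surjective by
(T1). Its source and target both have dimension $2^g$, so it is an
isomorphism. Finally $H^0(P,2\Xi)_-=0$, since theta functions of order two
are even. \qed

\section{Final remarks}

{\bf 1.} We have shown that each $s^\pm_\eta$ is an isomorphism onto the
$\eta$-eigenspace of the Verlinde space under $JC[2]$. This is the
refinement indicated at the end of \cite{PR}. Counting even and odd theta
functions, we also find that $h^0(\MM^\pm(\Spin_n),\Theta(\cc^n))$ equals
$$\frac{n^g\pm1}{2}+(2^{2g}-1)\,\frac{n^{g-1}\pm1}{2}\qquad(n\text{ odd}),$$
$$\frac{n^g\pm2^g}{2}+(2^{2g}-1)\,(n^{g-1}\pm2^{g-1})\qquad(n\text{ even}).$$
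These are the ordinary and twisted Verlinde numbers which \cite{PR} takes
as input.

\bigskip\noindent
{\bf 2.} A reader who grants these numbers needs only the surjectivity of
$\psi$, that is, lemma \ref{values}.2 and (T1), together with the sign
computation of section 7.1. In that case theorem \ref{kempf} can also be
dropped, because lemma \ref{coset} shows directly that the monomials span
$H^0(A,n\Xi)$.

Indeed, let $\ell$ be a linear form on $H^0(A,n\Xi)$ which kills them, and
let $\theta$ be an equation of $\Xi$. Put $x_n=-x_1-\dots-x_{n-1}$. Then
$$(x_1,\dots,x_{n-1})\longmapsto
\ell\,(T^*_{x_1}\theta\cdots T^*_{x_n}\theta)$$
is a section of a line bundle on $A^{n-1}$ which is twice the principal
polarization in each variable. It vanishes on $A[2]^{n-1}$. Applying lemma
\ref{coset} to one variable at a time, we see that it vanishes identically.
The products $T^*_{x_1}\theta\cdots T^*_{x_n}\theta$ span a nonzero
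subspace stable under the theta group of $\cO(n\Xi)$, hence the whole
space. So $\ell=0$.

\end{document}
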